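\documentclass[pra,twocolumn,letterpaper,showkeys]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}

\title{State-independent limits on the jitter of the block in Bekenstein's proposed search for Planck-scale signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekenstein's proposed test of Planck-scale physics presumes that a glass block is at rest, to within about a Planck length $L_p$, while a photon crosses it. Existing estimates of its jitter do not exclude specially prepared states, a comoving frame at zero temperature, or free fall. We show that, for linear dynamics, the mean-square departure of the block from uniform motion is an operator with a lower bound that no state or choice of inertial frame can evade. For a block hanging from a fiber we find the best possible bound, which corresponds to an rms departure of at least $7\times10^{5}L_p$. A rigid block in free fall obeys a similar bound through its coupling to the electromagnetic field. In these models the probability that the path of the block stays within $L_p$ of uniform motion is exactly zero.
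\end{abstract}
\keywords{Planck length, quantum jitter, uncertainty relations, squeezed states, sum rules}
\maketitle

\section{Introduction}

Bekenstein \cite{bek} proposed to look for quantum foam by sending single photons through a suspended glass block. A photon of frequency $\om_L$ crosses a block of mass $M$, thickness $L$ and refractive index $n$ in a time $\tau=nL/c$, and shifts its center of mass by
\begin{equation}
\delta x=(n-1)L\,\hbar\om_L/Mc^2 .
\end{equation}
If spacetime resists translations of the order of $L_p=1.6\times10^{-35}$ m, a block with $\delta x\approx L_p$ should reflect more photons than the Fresnel formulas predict. We use his values throughout: $M=1.5\times10^{-4}$ kg, $L=1$ mm, $n=1.6$, and a fiber of length $\ell=0.1$ m. Then $\tau=5.3$ ps and the pendulum frequency is $\om_0=9.9$ rad/s.

Maclay, Wadood, Black, and Milonni \cite{mac} objected that the block is never still. They treated it as a weakly damped oscillator in equilibrium. For the probability that it moves less than $L_p$ during the transit they found about $10^{-9}$ in the ground state, and about $10^{-14}$ at 1 K.

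Three ways around this objection remain. First, the block need not be in equilibrium, and its momentum could be squeezed. Second, Bekenstein works in the frame in which the block is at rest when the photon arrives, so only departures from uniform motion matter. At zero temperature Ref.~\cite{mac} finds a velocity change of just $0.03\,L_p/\tau$ during the transit, so that such a frame could exist in principle. Third, Berman and Tsifrinovich \cite{ber}, who question whether the equilibrium correlation function describes real fluctuations, have suggested doing the experiment in orbit without a fiber.

Here we derive bounds on the jitter that cover all three cases. They are operator inequalities, and involve no temperature or correlation function. We keep the premise of Ref.~\cite{mac} that an anomaly requires the \emph{total} motion of the block, and not only the part caused by the photon, to be of order $L_p$. We also keep its assumption of linear equations of motion.

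Several of our tools are known. Two-time commutators underlie the standard quantum limit \cite{brag}, and Jaekel and Reynaud \cite{jr} used them to study a mirror in vacuum. The decomposition of a quadratic time integral into independent oscillators is a form of Williamson's theorem \cite{will}, developed for quantum processes by Vladimirov, James, and Petersen \cite{vlad}. Marecki \cite{mar} obtained state-independent limits on the time-averaged squeezing of light. To our knowledge the bounds (\ref{leg}), (\ref{sumrule}), (\ref{fiber}), (\ref{free}) and (\ref{prob}) below are new.

Section \ref{sec:comm} gives the general bounds. Sections \ref{sec:susp} and \ref{sec:free} apply them to suspended and freely falling blocks. Section \ref{sec:imp} deals with the impulse of the photon and with time resolution. In Section \ref{sec:prob} we bound the probability of success, including that for the net-displacement criterion of Ref.~\cite{mac}. Section \ref{sec:conc} states our conclusions and their limits.

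\section{Commutator analysis of jitter}\label{sec:comm}

Let $x(t)$ be the Heisenberg operator for the center of mass along the direction of the photon. Suppose that the block and everything coupled to it form a stable system with a quadratic Hamiltonian. Expanding $x$ in normal modes gives \cite{flo}
\begin{align}
[x(t),x(t')]&=-i\hbar\chi(t-t'),\nonumber\\
\chi(t)&=\frac1M\int_0^\infty d\nu(\om)\,\frac{\sin\om t}{\om},
\label{chi}
\end{align}
where $d\nu\ge0$ is the weight of the modes of frequency $\om$. For $t>0$, $\chi(t)$ is the classical displacement produced by a unit impulse. It is a number, the same in every state.

Let the transit occupy $|t|\le\tau/2$, and define the Legendre moments
\begin{equation}
Y_k=\frac12\int_{-1}^1dy\,P_k(y)\,x(\tau y/2).
\end{equation}
By Parseval's identity the mean-square distance of the path from a straight line $a+bt$ is
\begin{align}
&\frac1\tau\int_{-\tau/2}^{\tau/2}dt\,[x(t)-a-bt]^2\nonumber\\
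&\qquad=(Y_0-a)^2+3(Y_1-b\tau/6)^2+Q_2,
\label{pars}
\end{align}
where
\begin{equation}
Q_m=\sum_{k\ge m}(2k+1)Y_k^2 .
\end{equation}
Thus $Q_1$ measures the departure from rest in the laboratory, and $Q_2\le Q_1$ measures the departure from the best-fitting uniform motion. Equation (\ref{pars}) also holds when $a$ and $b$ are Hermitian operators. A lower bound on $Q_2$ therefore applies even if the frame is chosen anew for each photon.

We first find the exact minimum of $Q_m$. The operators $X_k=\sqrt{2k+1}\,Y_k$, $k\ge m$, satisfy $[X_k,X_l]=i\hbar K_{kl}$. The matrix $K$ is real and antisymmetric, and it is Hilbert--Schmidt because $\chi$ is bounded on the interval. An orthogonal transformation brings it to $2\times2$ blocks and preserves $\sum X_k^2$ \cite{will,vlad}, so that
\begin{equation}
Q_m=\sum_j(A_j^2+B_j^2)+\sum_iC_i^2,\quad [A_j,B_j]=i\hbar\lambda_j .
\end{equation}
All other commutators vanish, and the $\lambda_j$ are the positive eigenvalues of $iK$. Each pair is a harmonic oscillator, and hence
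\begin{equation}
Q_m\ge Q_m^{\min}\equiv\hbar\sum_j\lambda_j .
\label{min}
\end{equation}
This bound cannot be improved. Start from any Gaussian state with zero means and finite $\la Q_m\ra$. Put finitely many pairs in their ground states, and sharpen finitely many $C_i$ with a Gaussian filter. The other terms commute with these variables and their expectation values do not increase. Their sum tends to zero as more variables are included.

We next obtain a bound that does not require the $\lambda_j$. Put $u=\om\tau/2$. Since $\frac12\int_{-1}^1P_k(y)e^{iuy}dy=i^kj_k(u)$, with $j_k$ a spherical Bessel function, Eq.~(\ref{chi}) gives
\begin{equation}
[Y_k,Y_{k+1}]=\frac{i\hbar}{M}\int\frac{d\nu}{\om}\,j_k(u)j_{k+1}(u).
\end{equation}
Now $[A,B]=i\hbar\lambda$ implies $A^2+B^2\ge\hbar\lambda$. We apply this to $(Y_{k-1},Y_k)$ and to $(Y_k,Y_{k+1})$, add the results, and use $j_{k-1}+j_{k+1}=(2k+1)j_k/u$:
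\begin{equation}
Y_{k-1}^2+2Y_k^2+Y_{k+1}^2\ge\frac{\hbar}{M}\int\frac{d\nu}{\om u}(2k+1)j_k^2(u).
\end{equation}
Multiply by $(2k+1)/4$ and sum over $k\ge3$. On the left only $Y_l^2$ with $l\ge2$ occur, with coefficients no larger than
\[
\tfrac14\big[(2l-1)+2(2l+1)+(2l+3)\big]=2l+1 .
\]
Therefore
\begin{equation}
Q_2\ge\frac{\hbar\tau}{8M}\int\frac{d\nu}{u^2}\sum_{k\ge3}(2k+1)^2j_k^2(u).
\label{leg}
\end{equation}
The integrand is positive at every $\om>0$. Different modes cannot be arranged to cancel, and the bound vanishes only if the block is exactly free.

The right side of (\ref{leg}) can be bounded in turn by two moments $\mu_r=\int\om^rd\nu$, when these are finite. Write $\Lambda=k(k+1)$ and $w_k=\Lambda(\Lambda-2)(\Lambda-6)$, which vanishes for $k<3$. The orthogonality of the associated Legendre functions, applied to the $r$th derivative of $e^{iuy}$, gives
\begin{equation}
\sum_{k\ge r}(2k+1)\frac{(k+r)!}{(k-r)!}j_k^2(u)=u^{2r}\int_0^1(1-y^2)^rdy .
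\end{equation}
For $r=3$ and $r=4$ this reads
\begin{align}
\sum_k(2k+1)w_kj_k^2&=\tfrac{16}{35}u^6,\nonumber\\
\sum_k(2k+1)w_k(\Lambda-12)j_k^2&=\tfrac{128}{315}u^8 .
\end{align}
Consider the positive measure $d\nu\,u^{-2}(2k+1)w_kj_k^2(u)$ on the pairs $(\om,k)$. Its total weight is $\mu_4\tau^4/35$. Its mean value of $\Lambda$ is $12+\frac29\om_*^2\tau^2$, where $\om_*^2=\mu_6/\mu_4$. In (\ref{leg}) we may use $2k+1\ge2\Lambda^{1/2}\ge2w_k\Lambda^{-5/2}$. Since $\Lambda^{-5/2}$ is convex, Jensen's inequality yields
\begin{equation}
Q_2\ge\frac{\hbar\mu_4\tau^5}{140M}\Big(12+\frac29\om_*^2\tau^2\Big)^{-5/2}.
\label{sumrule}
\end{equation}

The moment $\mu_4$ has a direct meaning: the force $F=M\ddot x$ obeys $[F,\dot F]=i\hbar M\mu_4$. A force that does not commute with its own rate of change cannot be switched off for a finite time by any choice of state. For $\om_*\tau\gg1$ the bound becomes $0.307\,\hbar\mu_4/M\om_*^5$. A single mode of high frequency has $Q_2^{\min}\cong\hbar/2M\om$, so the coefficient could not be raised above $1/2$.

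\section{Jitter of a suspended block}\label{sec:susp}

Consider first the undamped oscillator used in Ref.~\cite{mac} for the zero-point motion, $x(t)=x_0\cos\om_0t+(p_0/M\om_0)\sin\om_0t$. The cross terms in $Q_1$ vanish by parity, and for $\om_0\tau\ll1$
\begin{equation}
Q_1\cong\frac{(\om_0\tau)^4}{720}\,x_0^2+\frac{\tau^2}{12M^2}\,p_0^2 .
\end{equation}
This is an oscillator Hamiltonian with lowest eigenvalue
\begin{equation}
Q_1^{\min}\cong\frac{\hbar\om_0^2\tau^3}{24\sqrt{15}\,M}\approx(660\,L_p)^2 .
\label{pend}
\end{equation}
Squeezing the momentum spreads the position, and the restoring force converts that spread into motion during the transit. No state of this oscillator is at rest in the laboratory to within $L_p$. However, $Q_2^{\min}$ is only of order $\hbar\om_0^4\tau^5/M\ll L_p^2$. A single-mode model cannot rule out the comoving frame.

What that model omits is that the fiber carries waves. Take a uniform string with mass $\eta$ per unit length and tension $Mg$. Transverse waves have speed $v=(Mg/\eta)^{1/2}$ and impedance $Z=Mg/v$. After an impulse the block radiates into the string and obeys $M\ddot x=-Z\dot x$ until the first echo returns, as in Lamb's model \cite{lamb}. For $0<t<2\ell/v$, then, $\chi(t)=(1-e^{-\gamma t})/M\gamma$ with
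\begin{equation}
\gamma=Z/M=g/v .
\label{gam}
\end{equation}
This is independent of the support and of the quality factor of the pendulum. Since $\gamma\tau\sim10^{-14}$ we may write
\begin{equation}
\chi(t)=\frac tM-\frac{\gamma\,t|t|}{2M}.
\label{ohm}
\end{equation}

We now evaluate (\ref{min}) for this kernel. Let $s=t/\tau+\frac12$. A real function on $[0,1]$ is orthogonal to $1$ and $s$ precisely when it equals $\phi''$, where $\phi$ and $\phi'$ vanish at both ends. Define $X_\phi=\int_0^1\phi''x\,ds$. We integrate by parts twice in each variable and use $(s|s|)''''=4\delta'(s)$ to obtain
\begin{equation}
[X_\phi,X_\psi]=\frac{2i\hbar\gamma\tau^2}{M}\int_0^1\phi\,\psi'\,ds .
\end{equation}
The normalization is $\int|\phi''|^2ds=1$. It follows that $\lambda_j=2\gamma\tau^2/M\kappa_j^3$, where $\kappa_j>0$ are the values for which
\begin{equation}
\phi''''=-i\kappa^3\phi',\qquad \phi=\phi'=0\ \text{ at }s=0,1,
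\end{equation}
has a nonzero solution.

To solve this put $\zeta=e^{2\pi i/3}$, $E_r=\exp(i\kappa\zeta^r)$ and $\phi'=\sum_rc_r\exp(i\kappa\zeta^rs)$, with $r$ taken modulo 3. The conditions $\phi'(0)=\phi'(1)=0$ fix $c_r=E_{r+1}-E_{r+2}$ up to a factor. The remaining condition is $\int_0^1\phi'ds=0$, or $\sum_r\zeta^{-r}c_r(E_r-1)=0$. Because $E_0E_1E_2=1$, it reduces to $\sum_r\zeta^{-r}\cos(\kappa\zeta^r)=0$, that is,
\begin{align}
\cos\kappa&+e^{\sqrt3\kappa/2}\sin\Big(\frac\kappa2-\frac\pi6\Big)\nonumber\\
&-e^{-\sqrt3\kappa/2}\sin\Big(\frac\kappa2+\frac\pi6\Big)=0 .
\label{roots}
\end{align}
The left side has the series $3(\kappa^4/4!-\kappa^{10}/10!+\cdots)$. For $0<\kappa\le2\pi$ its terms alternate and decrease, so there is no root. For $\kappa\ge2\pi$, divide (\ref{roots}) by $e^{\sqrt3\kappa/2}$. The result differs from $\sin(\kappa/2-\pi/6)$ by less than $0.01$ in both value and slope, so there is exactly one root near each $2\pi(j+\frac16)$, $j\ge1$. The first is $\kappa_1=7.332$, and the others agree with $2\pi(j+\frac16)$ to $10^{-4}$. Then $\sum_j\kappa_j^{-3}=(2.537+0.671)\times10^{-3}$, and
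\begin{equation}
Q_2^{\min}=\frac{2\hbar\gamma\tau^2}{M}\sum_j\frac1{\kappa_j^3}
=6.4\times10^{-3}\,\frac{\hbar g\tau^2}{Mv}.
\label{fiber}
\end{equation}

The speed $v$ is the square root of stress over density, and is below 10 km/s for the strongest known materials. Taking $v=10$ km/s, we find in every state
\begin{equation}
Q_2^{1/2}\ge1.1\times10^{-29}\ {\rm m}\approx7\times10^{5}L_p .
\label{num}
\end{equation}
Even an ideal string with $v=c$ would give $4\times10^3L_p$.

The ground state is already close to optimal. In it
\begin{equation}
\la Q_2\ra_{\rm zp}=\frac{\hbar}{2M}\int\frac{d\nu}{\om}\sum_{k\ge2}(2k+1)j_k^2(u),
\end{equation}
with $d\nu\cong2\gamma\,d\om/\pi\om^2$ for a long fiber. The integral $\int_0^\infty j_k^2u^{-3}du$ equals $1/[3(k-1)k(k+1)(k+2)]$ \cite{wat}, and the sum telescopes to give $\hbar\gamma\tau^2/36\pi M$. No preparation can reduce the rms value by more than 15\% below this.

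Changing the block does not help. Let it have density $\rho$ and face area $A$, and use $L_p^2=\hbar G/c^3$. Planck's constant then cancels from the ratio
\begin{equation}
\frac{Q_2^{\min}}{L_p^2}=6.4\times10^{-3}\,n^2\,\frac cv\,\frac{g}{G\rho}\,\frac LA .
\end{equation}
For Bekenstein's glass, $\rho=6\times10^3$ kg/m$^3$, this is below unity only if $A/L>10^{10}$ m. A plate 1 mm thick would have to be about 3 km wide.

Bekenstein dismissed the force of the fiber because sound travels only about 10 nm during the transit, and so cannot reach the illuminated glass \cite{bek}. The center of mass of the whole block nevertheless responds to that force at once. One could instead let $x$ be the center of mass of the illuminated part alone, but the rest of the glass then acts as its suspension. Suppose the dividing surface is parallel to the beam and has area $\Sigma$. If one side is given a velocity $V$, the interface moves at $V/2$ and transmits a shear stress $\rho v_sV/2$, where $v_s$ is the shear wave speed. Apart from edge effects, (\ref{ohm}) again holds, now with
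\begin{equation}
\gamma=Z/M,\qquad Z=\tfrac12\rho v_s\Sigma .
\label{shear}
\end{equation}
For $\Sigma=5$ mm$^2$ and $v_s\approx2$ km/s this raises (\ref{num}) to about $10^{10}L_p$.

Equation (\ref{shear}) also describes the joint of a real fiber, which is much thicker than $v_s\tau$, and it does not assume a rigid block. For silica loaded to 5 GPa it gives $Z\approx Mg/(1\ {\rm km/s})$. The value (\ref{num}) is therefore conservative.

\section{Jitter of a freely falling block}\label{sec:free}

Removing the fiber does not make the block exactly free, because it is built of charges. We model it as a rigid, neutral charge distribution $\varrho({\bf r})$, coupled to the field modes with frequencies below a cutoff $\Omega$. The vector potential is evaluated with the block at its mean position, as in the Pauli--Fierz model \cite{pf}. Let $\xi_j$ and $\pi_j$ be the canonical variables of mode $j$, and write $\int\varrho A_x\,d^3r=\bm\beta\cdot\bm\xi$. Then
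\begin{equation}
H=\frac{(p-\bm\beta\cdot\bm\xi)^2}{2M}+\frac12\sum_j(\pi_j^2+\om_j^2\xi_j^2).
\end{equation}
The momentum $p$ is conserved, but the velocity $\dot x=(p-\bm\beta\cdot\bm\xi)/M$ is not. The field obeys $\ddot{\bm\xi}=-W\bm\xi+\bm\beta p/M$, with $W_{ij}=\om_j^2\delta_{ij}+\beta_i\beta_j/M$, and so
\begin{equation}
[\dot x(t),\dot x(0)]=-\frac{i\hbar}{M^2}\,\bm\beta\cdot\frac{\sin(\sqrt W\,t)}{\sqrt W}\,\bm\beta .
\end{equation}
Comparison with the second derivative of (\ref{chi}) shows that $\mu_4=\bm\beta\cdot W\bm\beta/M$ and $\mu_6=\bm\beta\cdot W^2\bm\beta/M$. Hence
\begin{equation}
\mu_4\ge\frac1M\sum_j\beta_j^2\om_j^2,\qquad
\om_*^2\le\Omega^2+\frac{|\bm\beta|^2}{M}.
\label{mom}
\end{equation}
Summing over the transverse modes gives
\begin{align}
\sum_j\beta_j^2\om_j^2&=\frac{c^2}{\epsilon_0}\int_{q<\Omega/c}\frac{d^3q}{(2\pi)^3}\,q^2\sin^2\!\vartheta\,|\tilde\varrho({\bf q})|^2\nonumber\\
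&\equiv\frac{4\alpha\hbar\Omega^5}{15\pi c^2}\,S .
\end{align}
Here $\vartheta$ is the angle between ${\bf q}$ and the $x$ axis, and $\alpha$ is the fine-structure constant. The number $S$ so defined is the average of $|\tilde\varrho|^2/e^2$ with weight $q^2\sin^2\vartheta$.

We insert these expressions in (\ref{sumrule}). When $\Omega\tau\gg1$ and $|\bm\beta|^2\ll M\Omega^2$, the explicit factors of $\Omega$ and $\tau$ cancel, leaving
\begin{equation}
Q_2\ge0.026\,\alpha S\Big(\frac{\hbar}{Mc}\Big)^2 .
\label{free}
\end{equation}
The factor $\alpha(\hbar/Mc)^2$ is familiar from Welton's estimate of the vacuum jitter of an electron \cite{wel}. Equation (\ref{free}) is a bound for all states, and it contains the large factor $S$.

To estimate $S$, take $\hbar\Omega=20$ keV. Such modes resolve the inside of an atom, and different atoms contribute nearly incoherently. Then $S\approx\sum_i(Z_i-f_i)^2$, where $Z_i$ and $f_i$ are the atomic numbers and x-ray form factors. For $0.15$ g of silica this is about $2\times10^{23}$. The two conditions are well satisfied, with $\Omega\tau\sim10^8$ and $|\bm\beta|^2/M\Omega^2\lesssim10^{-7}$. Using $S=10^{23}$ we obtain
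\begin{equation}
Q_2^{1/2}\gtrsim1\times10^{-29}\ {\rm m}\approx6\times10^5L_p .
\end{equation}
Since $S$ is proportional to $M$, this bound drops to $L_p$ only for $M\approx6\times10^7$ kg.

\section{Effect of the photon impulse and of finite time resolution}\label{sec:imp}

Following Ref.~\cite{mac}, we represent the photon by a term $f(t)p/M$ in the Hamiltonian, where $f$ is the momentum lent to the block. The equations of motion are linear, so this term adds an ordinary function of time to $x(t)$ and leaves (\ref{chi}) unchanged. Our bounds use only (\ref{chi}), and so they hold while the photon is present. Cooling, squeezing, measurement or postselection before the transit merely selects a state, and is also covered.

The hypothetical Planck-scale mechanism might respond only to a time average $\int h(t')x(t-t')dt'$. This multiplies $d\nu$ by $|\tilde h(\om)|^2$. The measure stays positive, so the results of Section \ref{sec:comm} still apply, but the three examples are affected differently. The bound (\ref{pend}) comes from the frequency $\om_0$. In (\ref{fiber}), 79\% of the sum comes from the first pair, whose frequencies lie near $\kappa_1/\tau\sim10^{12}$ s$^{-1}$. Both bounds survive averaging over many optical periods. The bound (\ref{free}) comes from frequencies near $\Omega$. It concerns the instantaneous center of mass, and is lost if the average extends over times much longer than $1/\Omega\approx3\times10^{-20}$ s.

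\section{Probability of experimental success}\label{sec:prob}

Bekenstein's picture requires that, in some inertial frame, the block stay within a distance $d\sim L_p$ of a fixed point throughout the transit. By (\ref{pars}) this requires $Q_2\le d^2$. Our bounds hold in all states, so they are bounds on the spectrum of $Q_2$. The spectral projector onto $[0,d^2]$ is therefore zero whenever $d^2<Q_2^{\min}$, and
\begin{equation}
\mathcal P(Q_2\le d^2)=0
\label{zero}
\end{equation}
in every state. With a fiber this holds for all $d$ up to about $7\times10^5L_p$. There is no tail of favorable events that repeated trials could uncover. Equation (\ref{pend}) gives the same conclusion for $Q_1$ in the single-oscillator model.

Reference \cite{mac} uses a weaker criterion, namely that only the net displacement $D_t=x(t+\tau)-x(t)$ be small, where $t$ is the arrival time of the photon. For a fixed $t$ a squeezed state can meet this criterion almost surely. The arrival time is not sharp, however. We take it to be uniformly distributed over an interval $\Delta$, independently of the block. If $\Pi_t$ is the projector onto $|D_t|\le d$, the probability of success is the expectation value of
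\begin{equation}
\bar\Pi=\frac1\Delta\int_0^\Delta\Pi_t\,dt .
\end{equation}

Write $[D_t,D_{t'}]=-i\hbar\,\Gamma(t-t')$, and suppose that $|\Gamma(s)|\ge b|s|$ for $|s|\le\Delta$. The two displacements form a canonical pair whose eigenfunctions overlap with modulus $(2\pi\hbar|\Gamma|)^{-1/2}$. The Hilbert--Schmidt norm for that pair gives the standard estimate \cite{lp}
\begin{equation}
\|\Pi_t\Pi_{t'}\|\le\frac{2d}{(2\pi\hbar b|t-t'|)^{1/2}} .
\end{equation}
Let $U$ map a state vector $\Psi$ to the function $t\mapsto\Pi_t\Psi/\sqrt\Delta$. Then $U^\dagger U=\bar\Pi$, while $UU^\dagger$ has the kernel $\Pi_t\Pi_{t'}/\Delta$. These operators have equal norms, and Schur's test gives
\[
\|\bar\Pi\|\le\sup_t\frac1\Delta\int_0^\Delta\|\Pi_t\Pi_{t'}\|\,dt' .
\]
The integral of $|t-t'|^{-1/2}$ is at most $2\sqrt{2\Delta}$. In every state, therefore,
\begin{equation}
\mathcal P\le\frac{4d}{\sqrt{\pi\hbar b\Delta}} .
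\label{prob}
\end{equation}
For numerical values we take $d=L_p$ and $\Delta=1$ ps, which is comparable to the duration of Bekenstein's photon pulse.

Define $\Gamma_h(s)=2\chi(s)-\chi(s+h)-\chi(s-h)$. In the laboratory frame $\Gamma=\Gamma_\tau$. For the undamped oscillator this gives $b\cong\om_0^2\tau^2/M$, and so $\mathcal P\le8.3\times10^{-4}$.

This limit can nearly be reached. Measure $t$ from the middle of the interval, so that $D_t\cong D_0+t\dot D_0$ with $[D_0,\dot D_0]=i\hbar b$. Choose the minimum-uncertainty state with $\la D_0^2\ra=\hbar b\Delta/4$. Then $\la D_t^2\ra=\la D_0^2\ra(1+4t^2/\Delta^2)$, and averaging the Gaussian probability over $t$ gives
\begin{equation}
\mathcal P\cong\sqrt{\frac8\pi}\,\frac{d\,\sinh^{-1}\!1}{\sqrt{\hbar b\Delta}}\approx5\times10^{-4}.
\end{equation}
Equation (\ref{prob}) is thus sharp here to within a factor of about $1.6$. The example also shows that the ground-state value of $10^{-9}$ in Ref.~\cite{mac} is not an upper limit over all preparations.

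With a fiber we can also treat the comoving frame. Let the velocity of the frame be the mean velocity of the block over a preceding interval $\theta$, where $0<\theta\le\tau$ is arbitrary. With $r=\tau/\theta$, the displacement in that frame is
\begin{equation}
D_t=x(t+\tau)-(1+r)x(t)+r\,x(t-\theta),
\end{equation}
and
\begin{equation}
\Gamma=(1+r)\Gamma_\tau+r(1+r)\Gamma_\theta-r\,\Gamma_{\tau+\theta}.
\end{equation}
From (\ref{ohm}), $M\Gamma_h(s)/\gamma$ equals $2hs-s^2$ for $0\le s\le h$, and $h^2$ for $s\ge h$. Hence
\begin{equation}
\frac{M\Gamma(s)}{\gamma}=
\begin{cases}
2(1+r)\tau s-(1+r+r^2)s^2,&s\le\theta,\\
\tau^2+\tau\theta-s^2,&\theta\le s\le\tau .
\end{cases}
\end{equation}
The first line is at least $[(1+r)\tau-\theta]s\ge\tau s$. The second exceeds $\tau s$ for $s\le\tau/2$, as does the laboratory value $2\tau s-s^2$. For $\Delta\le\tau/2$ we may therefore take $b=\gamma\tau/M$ in either frame, and
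\begin{equation}
\mathcal P\le4d\Big(\frac{Mv}{\pi\hbar g\tau\Delta}\Big)^{1/2}\approx6\times10^{-7}.
\label{probfib}
\end{equation}
This is larger than the ground-state laboratory probability of Ref.~\cite{mac}, but it holds for every state and for the comoving frame. In that frame the ground state of the single oscillator would give $\mathcal P\approx1$.

\section{Conclusions}\label{sec:conc}

The jitter identified by Maclay \emph{et al.} is not peculiar to equilibrium or to the laboratory frame. A fiber strong enough to hold the block has an impedance of at least $Mg/v$, and the uncertainty principle then forces an rms departure from uniform motion of at least $7\times10^5L_p$ in every state. The probability that the path stays within $L_p$ is zero. If only the net displacement is required to be that small, the probability is at most about $6\times10^{-7}$.

These conclusions rest on linear dynamics and on the premise that the total motion of the block is what matters. They say nothing about a mechanism that senses only the displacement caused by the photon. The result for free fall is more limited than that for the fiber: it assumes a rigid charge distribution, it concerns the instantaneous center of mass, and we have established it only for the path criterion (\ref{zero}). Within these limits, the state of rest assumed in Bekenstein's argument cannot be prepared, either on the ground or in orbit.

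\begin{thebibliography}{99}
\bibitem{bek} J. D. Bekenstein, Phys. Rev. D {\bf 86}, 124040 (2012); Found. Phys. {\bf 44}, 452 (2014).
\bibitem{mac} G. J. Maclay, S. A. Wadood, E. D. Black, and P. W. Milonni, Phys. Rev. D {\bf 99}, 124053 (2019), arXiv:1805.11212.
\bibitem{ber} G. P. Berman and V. I. Tsifrinovich, ``Tabletop search for Planck-scale signals in the regime of quasiclassical oscillations,'' APS April Meeting 2022, abstract F01.40.
\bibitem{brag} V. B. Braginsky and F. Ya. Khalili, {\it Quantum Measurement} (Cambridge University Press, Cambridge, 1992).
\bibitem{jr} M.-T. Jaekel and S. Reynaud, J. Phys. I France {\bf 3}, 1 (1993).
\bibitem{will} J. Williamson, Am. J. Math. {\bf 58}, 141 (1936).
\bibitem{vlad} I. G. Vladimirov, M. R. James, and I. R. Petersen, arXiv:1909.07377; I. G. Vladimirov, I. R. Petersen, and M. R. James, arXiv:2103.09279.
\bibitem{mar} P. Marecki, Phys. Rev. A {\bf 66}, 053801 (2002).
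\bibitem{flo} See, for example, G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. A {\bf 37}, 4419 (1988).
\bibitem{lamb} H. Lamb, Proc. London Math. Soc. {\bf 32}, 208 (1900).
\bibitem{wat} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, Cambridge, 1944), Sec. 13.41.
\bibitem{pf} W. Pauli and M. Fierz, Nuovo Cimento {\bf 15}, 167 (1938).
\bibitem{wel} T. A. Welton, Phys. Rev. {\bf 74}, 1157 (1948).
\bibitem{lp} H. J. Landau and H. O. Pollak, Bell Syst. Tech. J. {\bf 40}, 65 (1961); D. L. Donoho and P. B. Stark, SIAM J. Appl. Math. {\bf 49}, 906 (1989).
\end{thebibliography}
\end{document}
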